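\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\X}{\mathfrak X}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\cone}{\mathcal C}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Ko}{\mathcal K}
\newcommand{\mom}{\mathfrak m_2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Df}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\nw}[1]{\|#1\|_{\mathrm w}}
\newcommand{\av}[1]{\langle #1\rangle}
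\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dst}{\mathbf d}

\title[Equilibration for strongly coupled cross diffusion systems]{Exponential equilibration for strongly coupled cross diffusion systems with nonlocal attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider any number of species in $\Rd$ with quadratic self- and cross diffusion and with radial interaction kernels of quadratic growth. Multiplying the kernels by the inverses of the principal submatrices of the diffusion matrix yields a finite family of effective kernels. We prove that if these are attractive, then there is only one steady state, and it attracts all solutions that satisfy the energy inequality at a uniform exponential rate. The cross diffusion need not be small, and the kernels need not be convex. For two symmetric species, the condition identifies the exact coupling strength beyond which this conclusion fails for some kernel.

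The result survives small nonlinear changes of the diffusion and small non-reciprocal changes of the kernels, with a travelling wave as the limit. The proofs are based on an order structure that is carried by a linear complementarity problem. It replaces both the comparison principle and geodesic convexity.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long-time behaviour of $n\ge2$ populations in $\Rd$, $d\ge 1$, that are dispersed by local pressures and attract each other at a distance:
\begin{equation}\label{eq:system}
 \partial_t\rho_i=\dv\Big(\rho_i\nabla\Big[\sum_{j=1}^nA_{ij}\rho_j+\sum_{j=1}^nK_{ij}*\rho_j\Big]\Big),\qquad i=1,\dots,n .
\end{equation}
The matrix $A$ is symmetric and positive definite, the kernels $K_{ij}$ are radial, and the masses $M_i=\int\rho_i\dd x>0$ are arbitrary. The local part of \eqref{eq:system} is the Busenberg--Travis model \cite{BT}. If $K_{ij}=K_{ji}$, then \eqref{eq:system} is formally the gradient flow, in the product of $n$ Wasserstein spaces, of
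\begin{equation}\label{eq:energy}
 \E(\rho)=\frac12\int_\Rd\rho\cdot(A\rho+K*\rho)\dd x ,\qquad (K*\rho)_i:=\sum_jK_{ij}*\rho_j .
\end{equation}
The diffusion degenerates wherever a species is absent. Steady states are compactly supported, and each species has a free boundary of its own.

\subsection{Motivation: equilibration at strong coupling}
For diagonal $A$ and uniformly convex kernels, exponential equilibration comes from geodesic convexity \cite{AGS,CMV,Zinsl}. Cross diffusion destroys that convexity \cite{BMZ}, and it can lead to segregation and to a variety of stationary and travelling patterns \cite{Sorting,Zoology,FJ}. One would like to know which systems relax to a single state, and how fast.

The closest earlier result is due to Matthes and Parsch \cite{MP}, who build on work with external potentials by Beck, Matthes and Zizza \cite{BMZ}. They treat two species with $K_{11}=K_{22}=0$ and internal energy $F_1(\rho_1)+F_2(\rho_2)+\eps h(\rho_1,\rho_2)$, and they note that global exponential stability had not been proved before for the steady states of such systems, even for mixed ones. Their theorem has three restrictions. The kernel is uniformly convex, $\eps$ is small, and the gradient of $h$ vanishes whenever one species is absent. The last one excludes $h=\rho_1\rho_2$, and thus every genuinely coupled system of the form \eqref{eq:system}. Other results on exponential decay for cross diffusion concern positive steady states on bounded domains, see \cite{GJ} and its references. For the thin film Muskat problem, which has free boundaries, see the convergence results without rate in \cite{LM}.

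Without convexity, already the scalar equation is delicate. Its steady states are radial by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. For quadratic or stronger diffusion they are unique by Delgadino, Yan and Yao \cite{DYY}, see also \cite{BDF,Kaib}. Deng recently proved a spectral gap \cite{Deng1}, and exponential convergence in one dimension for compactly supported data and superquadratic diffusion \cite{Deng2}. The rearrangements in \cite{CHVY} do not carry over to repulsive cross diffusion, since symmetrization increases $\int\rho_1\rho_2$.

We remove all three restrictions for \eqref{eq:system}, and replace them by a sign condition. In a region where exactly the species $i\in S\subset\{1,\dots,n\}$ are present, a steady state satisfies
\[
 \nabla\rho=-\nabla\big(A^{[S]}K\big)*\rho ,
\]
where $A^{[S]}$ is the inverse of the principal submatrix $A_{SS}$, extended by zeros. We call the entries of $A^{[S]}K$ the \emph{effective kernels}. Our condition, Hypothesis \ref{hyp:attr}, is that they are attractive. It holds for attractive kernels whenever $A_{ij}\le0$ for $i\neq j$. It also allows for strong repulsion: if all kernels coincide and $A_{ij}=\eps+(1-\eps)\delta_{ij}$, then it holds for every $\eps$ for which $A$ is positive definite.

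\subsection{Main results}
Let $\X$ be the set of non-negative $\rho\in L^2(\Rd;\R^n)$ with masses $M_i$ and finite second moments, and let $\X_0$ be the subset where the common center of mass is the origin. A \emph{steady state} is a locally Lipschitz $\rho\in\X$ with $\rho_i\nabla(A\rho+K*\rho)_i=0$ a.e.\ for all $i$. An \emph{energy solution} is a weak solution that satisfies the energy inequality, see Section \ref{sec:notation}.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:attr} and \ref{hyp:conf} below. Then the following is true.
\begin{itemize}
\item There is exactly one steady state $\rho^*$ in $\X_0$, and it minimizes $\E$. Each $\rho_i^*$ is radial, is supported in a ball, and decreases strictly in the radius inside that ball.
\item For every $\rho^0\in\X$, there exists a global energy solution of \eqref{eq:system} with $\rho(0)=\rho^0$.
\item There are $\lambda,C>0$, depending only on $d$, $A$, $K$ and the masses, such that
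\begin{equation}\label{eq:PL}
 2\lambda\big(\E(\rho)-\E(\rho^*)\big)\le\sum_i\int_\Rd\rho_i\,|\nabla(A\rho+K*\rho)_i|^2\dd x\qquad\text{for all }\rho\in\X\cap H^1,
\end{equation}
and such that every energy solution with $\rho^0\in\X_0$ satisfies, for all $t\geq0$,
\[
 C^{-1}\|\rho(t)-\rho^*\|_{L^1\cap L^2}^2\le\E(\rho(t))-\E(\rho^*)\le e^{-2\lambda t}\big(\E(\rho^0)-\E(\rho^*)\big).
\]
\end{itemize}
\end{theorem}

Symmetry and uniqueness of compactly supported steady states need Hypothesis \ref{hyp:attr} only. They also hold for decaying forces, and for $K_{ij}\ne K_{ji}$, where there is no energy at all; see Propositions \ref{prop:sym} and \ref{prop:uniq}.

Next, equilibration persists in a neighbourhood of every such system, even outside of the class of gradient flows. Consider
\begin{equation}\label{eq:pert}
 \partial_t\rho_i=\dv(\rho_iv_i),\qquad v_i=\nabla\big[\partial_iF(\rho)+((K+W)*\rho)_i\big].
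\end{equation}
We call $F\in C^2(\R^n_{\ge0})$ and $W\in C^2(\Rd;\R^{n\times n})$ \emph{$\delta$-small} if
\begin{equation}\label{eq:small}
 F(0)=0,\quad \Df F(0)=0,\quad\|\Df^2F-A\|_\infty\le\delta,\qquad|\nabla W(0)|+\|\nabla^2W\|_\infty\le\delta .
\end{equation}
No symmetry of any kind is required of $W$.

\begin{theorem}\label{thm:pert}
Assume Hypotheses \ref{hyp:attr} and \ref{hyp:conf}. There are $\delta,\lambda,C>0$ such that for all $\delta$-small $F$ and $W$, the following is true.
\begin{itemize}
\item System \eqref{eq:pert} has a travelling wave $\bar\rho(x-\bar\cc t)$ with a compactly supported Lipschitz profile $\bar\rho\in\X_0$. It is stationary if $W_{ij}(x)=W_{ji}(-x)$.
\item For every $\rho^0\in\X$, there exists a global energy solution of \eqref{eq:pert} with $\rho(0)=\rho^0$.
\item For every energy solution with $\rho^0\in\X_0$, there is $x_\infty\in\Rd$ such that for all $t\geq0$,
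\[
 \|\rho(t)-\bar\rho(\cdot-\bar\cc t-x_\infty)\|_{L^1\cap L^2}^2\le Ce^{-2\lambda t}\int_\Rd\big(|\rho^0|^2+(1+|x|^2)|\rho^0|\big)\dd x .
\]
\end{itemize}
\end{theorem}

In the setting of \cite{MP} with $F_j(r)=r^2/2$, this gives exponential convergence for small $\eps$, for every $h$ with bounded Hessian that vanishes to first order at the origin, and without convexity of the kernel.

Finally, the sign condition is sharp. Take two species of equal mass, and
\begin{equation}\label{eq:two}
 A=\begin{pmatrix}1&\eps\\ \eps&1\end{pmatrix},\qquad K=\begin{pmatrix}a&1\\1&a\end{pmatrix}K_0,\qquad|\eps|<1,\quad a\ge0 .
\end{equation}
Call $K_0(x)=k_0(|x|)$ \emph{admissible} if it is $C^2$ with bounded Hessian, $k_0(0)=0$, $k_0'(r)>0$ for $r>0$, and $\liminf_{r\to\infty}k_0'(r)/r>0$.

\begin{theorem}\label{thm:sharp}
For the system \eqref{eq:two}, the threshold is $\eps=\min\{a,1/a\}$, in the following sense.
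\begin{itemize}
\item If $\eps\le a$ and $\eps a<1$, then Theorems \ref{thm:main} and \ref{thm:pert} apply for every admissible $K_0$.
\item If $\eps a>1$, then $\X_0$ contains at least two steady states for every admissible $K_0$.
\item If $\eps>a$, then $\X_0$ contains at least two steady states for some uniformly convex admissible $K_0$.
\end{itemize}
\end{theorem}

For purely mutual attraction $a=0$, as in \cite{MP}, we thus have exponential convergence for all $\eps\in(-1,\bar\eps(K_0))$ with some $\bar\eps(K_0)>0$, and no positive $\bar\eps$ works for all kernels.

Let us say what is not proved. Our rate $\lambda$ comes from a compactness argument and is not explicit, unlike the one in \cite{MP}. The internal energy is quadratic or nearly so, whereas \cite{MP} allows for other powers. Like \cite{MP}, we need quadratic growth of the kernels for the dynamical statements. Segregated steady states, and the borderline $\eps a=1$ in \eqref{eq:two}, are not treated.

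\subsection{Strategy of proof}
For $p\in\R^n$, let $\Pi(p)$ be the maximizer of $p\cdot y-\frac12y\cdot Ay$ over $y\ge0$. This is the composition of the mixture in local equilibrium. The map $\Pi$ does not preserve the componentwise order if the cross diffusion is repulsive. But it is increasing in the directions of the cone
\[
 \cone=\{q\in\R^n:\ A^{[S]}q\ge0\text{ for all }S\}.
\]
This cone is known from parametric linear complementarity problems, where its interior points are called $n$-step vectors \cite{PC}. Hypothesis \ref{hyp:attr} places the forces in $\cone$, and we use this in three ways.

First, the moving plane method becomes applicable, although the chemical potentials are a priori only constant on each component of the supports. For scalar nonlocal problems, see \cite{CCV,FH}. Second, we decompose radial steady states into uniform balls, as in \cite{DYY}. In place of the convexity argument of \cite{DYY}, we show that the stationary equation is a strict contraction for the radii of these balls. The same identities exclude a non-trivial kernel of the linearization; here we extend the Krein--Rutman argument of \cite{BDF,Kaib} to systems and to all angular modes.

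The third use is the key to \eqref{eq:PL}. The dissipation gives no information on a species where it is absent, and an arbitrary state may have holes anywhere. Given such a state, we freeze its chemical potentials at radius $r$, and continue it outwards along a ray by the corresponding equilibrium profile. In that profile, species $j$ dies out within a distance $C\rho_j(r)$. Hence the energy of the continuation changes with $r$ at a rate that carries just the weight $\rho_j$ which is present in the dissipation. This controls the energy across all free boundaries at once, whether or not they coincide, and needs no regularity of the supports; see Proposition \ref{prop:key}.

To pass from \eqref{eq:system} to \eqref{eq:pert}, we freeze the perturbation $W$ at the limiting profile. This adapts the auxiliary potentials of \cite{BMZ,MP}.

\subsection{Outline}
Section \ref{sec:prelim} contains the hypotheses and a compactness lemma. Steady states and minimizers are studied in Section \ref{sec:steady}, and energy solutions are constructed in Section \ref{sec:jko}. In Section \ref{sec:decay}, we prove the functional inequalities and Theorems \ref{thm:main} and \ref{thm:pert}. Theorem \ref{thm:sharp} is proved in the Appendix.

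\section{Preliminaries and hypotheses}\label{sec:prelim}

\subsection{Notations and definitions}\label{sec:notation}
Inequalities between vectors are meant componentwise. Positive constants $c,C$ depend only on $d$, $A$, $K$ and the masses, unless stated otherwise, and $\asymp$ means comparable up to such constants. We write $\mathbf M=(M_1,\dots,M_n)$, $M=\sum_iM_i$, and
\[
 \bb[\rho]=\frac1M\sum_i\int x\rho_i\dd x,\qquad\mom[\rho]=\sum_i\int|x|^2\rho_i\dd x,\qquad\nw u=\sum_i\int(1+|x|)|u_i|\dd x .
\]
The interior $\cone^\circ$ of $\cone$ consists of those $q$ with $(A^{[S]}q)_i>0$ for all $S$ and all $i\in S$.

Throughout, $F$ is $\delta$-small, and $\delta$ is decreased finitely often. The \emph{quadratic case} is $F(y)=\frac12y\cdot Ay$. The total pressure $P(y)=y\cdot\Df F(y)-F(y)$ satisfies
\begin{equation}\label{eq:P}
 P(y)\asymp|y|^2,\qquad\nabla P(\rho)=\sum_i\rho_i\nabla\partial_iF(\rho)\quad\text{for }\rho\in H^1_{\rm loc}.
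\end{equation}
We call $U\in C^2(\Rd;\R^n)$ $\delta$-small if $|\nabla U(0)|+\|\nabla^2U\|_\infty\le\delta$. Additive constants in $U$ are irrelevant, and we normalize $U(0)=0$ in estimates. Define
\begin{gather*}
 \E_U(\rho)=\int\Big[F(\rho)+\frac12\rho\cdot K*\rho+\rho\cdot U\Big]\dd x,\qquad\cc[\rho]=-\frac1M\sum_i\int\rho_i\nabla U_i\dd x,\\
 \mu_i[\rho]=\partial_iF(\rho)+(K*\rho)_i+U_i+\cc[\rho]\cdot x,\qquad\D_U(\rho)=\sum_i\int\rho_i|\nabla\mu_i[\rho]|^2\dd x .
\end{gather*}
So $\E=\E_0$ in the quadratic case. If $K_{ij}=K_{ji}$ and $\rho\in\X\cap H^1$, then
\begin{equation}\label{eq:momentum}
 \sum_i\int\rho_i\nabla\big[\partial_iF(\rho)+(K*\rho)_i\big]\dd x=0,\qquad\sum_i\int\rho_i\nabla\mu_i[\rho]\dd x=0 .
\end{equation}

An \emph{energy solution} of \eqref{eq:pert} is a curve $\rho:[0,\infty)\to\X$ with these properties. It is weakly continuous in $L^2$, has locally bounded $\mom[\rho(t)]$, and belongs to $L^2_{\rm loc}([0,\infty);H^1)$. It solves \eqref{eq:pert} in distributions, with $\int_0^T\!\int\rho_i|v_i|^2<\infty$ for all $T$. And for $s=0$ and a.e.\ $s>0$, and all $t\ge s$,
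\begin{equation}\label{eq:EI}
 \E_0(\rho(t))\le\E_0(\rho(s))-\int_s^t\sum_i\int\rho_iv_i\cdot\nabla\big[\partial_iF(\rho)+(K*\rho)_i\big]\dd x\dd t' .
\end{equation}

\subsection{Summary of hypotheses}
\begin{hypothesis}[Effective attraction]\label{hyp:attr}
The kernels $K_{ij}\in C^2(\Rd)$ are radial with $K_{ij}(0)=0$, so that $\nabla K_{ij}(x)=g_{ij}(|x|)\,x$ with $g_{ij}$ continuous on $[0,\infty)$. For all $S$, all $i\in S$, all $j\in\{1,\dots,n\}$ and all $r>0$,
\[
 \big(A^{[S]}g(r)\big)_{ij}\ge0,\qquad\text{with strict inequality if }j\ne i .
\]
\end{hypothesis}

\begin{hypothesis}[Reciprocity and confinement]\label{hyp:conf}
We have $K_{ij}=K_{ji}$, the Hessians $\nabla^2K_{ij}$ are bounded, and $\liminf_{r\to\infty}g_{ij}(r)>0$ for $i\ne j$.
\end{hypothesis}

The choice $S=\{i\}$ shows that $g_{ij}\ge0$. The columns of $g(r)$ lie in $\cone$, and the sum of two different columns lies in $\cone^\circ$.

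\begin{example}\label{ex}
If $A_{ij}\le0$ for $i\neq j$, then all $A^{[S]}$ have non-negative entries, with positive diagonal on $S$. So Hypothesis \ref{hyp:attr} holds as soon as $g_{ii}\ge0$, and $g_{ij}>0$ for $i\ne j$. If $A_{ij}=\eps+(1-\eps)\delta_{ij}$ with $-\frac1{n-1}<\eps<1$, and if all $g_{ij}$ equal $g_0>0$, then the entries in question are $g_0/(1+\eps(|S|-1))>0$. For \eqref{eq:two}, the entries of $A^{-1}K$ are $\frac{a-\eps}{1-\eps^2}K_0$ on the diagonal and $\frac{1-\eps a}{1-\eps^2}K_0$ off the diagonal. This proves the first claim of Theorem \ref{thm:sharp}.
\end{example}

\subsection{Basic implications of the hypotheses}
For general $F$, let $\Pi(p)$ be the maximizer of $p\cdot y-F(y)$ over $y\geq0$. It is characterized by
\begin{equation}\label{eq:KKT}
 y\ge0,\qquad\Df F(y)\ge p,\qquad\partial_iF(y)=p_i\ \text{ if }y_i>0 .
\end{equation}
By uniform convexity, $\Pi$ is Lipschitz. Moreover, $\Pi(\Df F(y))=y$, and $\Pi(p)=0$ for $p\le0$. We put $S(y)=\{i:y_i>0\}$ and $\Gamma(y)=(\Df^2F(y))^{[S(y)]}$.

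\begin{lemma}\label{lem:Pi}
\emph{(a)} If $p$ is a $W^{1,1}_{\rm loc}$ function of one or several variables, and $y=\Pi(p)$, then $\nabla y=\Gamma(y)\nabla p$ a.e.

\emph{(b)} Fix $i$ and $\kappa\ge0$. If $(\Gamma(y)q)_i\ge\kappa$ for all $y\geq0$ with $y_i>0$, then $\Pi_i(p-q)\le(\Pi_i(p)-\kappa)_+$ for all $p$.
\end{lemma}
\begin{proof}
Almost everywhere, $\nabla y_i=0$ on $\{y_i=0\}$, and $\nabla\partial_iF(y)=\nabla p_i$ on $\{y_i>0\}$. This is (a). Hence the derivative of $\theta\mapsto\Pi_i(p-\theta q)$ is at most $-\kappa$ where this function is positive, which gives (b).
\end{proof}

Fix $q^0\in\cone^\circ$, scaled so that $(\Gamma(y)q^0)_i\ge1$ for all $y$ and $i\in S(y)$, if $\delta$ is small. For $s>0$, we define a truncation that is adapted to the system,
\[
 \rho^s:=\Pi\big(\Df F(\rho)-sq^0\big).
\]
By Lemma \ref{lem:Pi} and \eqref{eq:KKT}, we have for $\rho\in H^1_{\rm loc}$ that
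\begin{equation}\label{eq:trunc}
\begin{gathered}
 \rho_i^s\le(\rho_i-s)_+,\qquad|\rho^s-\rho|\le Cs,\qquad|\nabla\rho^s|\le C\sum_j\mathbf 1_{\{\rho_j>s\}}|\nabla\partial_jF(\rho)|,\\
 \nabla\partial_iF(\rho^s)=\nabla\partial_iF(\rho)\quad\text{a.e.\ on }\{\rho_i^s>0\}.
\end{gathered}
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Let $F^k$ be $\delta$-small with $\Df^2F^k\to\Df^2F$ uniformly. Let $f_i^k\to f_i$ locally uniformly be continuous vector fields with $|f_i^k|\le C(1+|x|)$. Let $\rho^k\in\X\cap H^1$ have bounded second moments, and assume
\[
 I_k:=\sum_i\int\rho_i^k|\nabla\partial_iF^k(\rho^k)+f_i^k|^2\dd x\to I<\infty .
\]
Then a subsequence converges in $L^2$ and in $\nw\cdot$ to some $\rho\in\X$. If $I=0$, then $\rho$ is locally Lipschitz. If $\rho\in H^1_{\rm loc}$, then $\sum_i\int\rho_i|\nabla\partial_iF(\rho)+f_i|^2\dd x\le I$.
\end{lemma}
\begin{proof}
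By \eqref{eq:P} and the Sobolev inequality for $P(\rho^k)\in W^{1,1}$,
\begin{equation}\label{eq:sob}
 \|\rho^k\|^2_{L^{2d/(d-1)}}\le C\Big(I_k^{1/2}+\sum_i\int\rho_i^k|f_i^k|\dd x\Big),
\end{equation}
with exponent $\infty$ if $d=1$. By \eqref{eq:trunc}, the truncations $\rho^{k,s}$ are bounded in $H^1_{\rm loc}$ for each fixed $s$, and they are within $Cs$ of $\rho^k$. So $(\rho^k)$ is precompact in $L^2_{\rm loc}$. The moment bound and \eqref{eq:sob} upgrade this to the asserted convergence.

Along a subsequence, $\rho^{k,s}\to\rho^s$ in $L^2_{\rm loc}$, and $\Df F^k(\rho^{k,s})\rightharpoonup\Df F(\rho^s)$ in $H^1_{\rm loc}$. The last line of \eqref{eq:trunc} and weak lower semi-continuity yield
\[
 \sum_i\int\rho_i^s|\nabla\partial_iF(\rho^s)+f_i|^2\dd x\le I .
\]
If $I=0$, then Lemma \ref{lem:Pi}(a), applied to $\rho^s=\Pi(\Df F(\rho^s))$, gives $|\nabla\rho^s|\le C|f|$, and we let $s\to0$. If $\rho\in H^1_{\rm loc}$, we use \eqref{eq:trunc} again, and Fatou's lemma.
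\end{proof}

\begin{lemma}\label{lem:kernel}
Assume Hypothesis \ref{hyp:conf} and $g_{ij}\ge0$.
\begin{itemize}
\item[(a)] If all $u_i$ have zero mass, then $\|\nabla K*u\|_\infty\le C\nw u$ and $|\int u\cdot K*u|\le C\nw u^2$.
\item[(b)] For $\rho\in\X$, we have $|\nabla K*\rho|\le C(|x|+\nw\rho)$ and $x\cdot\nabla(K*\rho)_i\ge c|x|^2-C(1+\nw\rho^2)$.
\item[(c)] For $\rho\in\X_0$, we have $\sum_{i,j}\iint K_{ij}(x-x')\rho_i(x)\rho_j(x')\ge c\,\mom[\rho]-C$. The same is true with $z\cdot\nabla K_{ij}(z)$ in place of $K_{ij}(z)$.
\item[(d)] If $\|\nabla^2U\|_\infty$ is small, then $\E_U$ is weakly lower semi-continuous in $L^2$ on subsets of $\X$ with bounded $\mom$.
\end{itemize}
\end{lemma}
\begin{proof}
Since the Hessians are bounded, $|\nabla K(x-x')-\nabla K(x)|\le C|x'|$, and
\begin{equation}\label{eq:Khat}
 K(x-x')=K(x)+K(x')+\hat K(x,x')\quad\text{with}\quad|\hat K(x,x')|\le C|x||x'| .
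\end{equation}
This gives (a) and (b). Both kernels in (c) are non-negative, and are at least $c|z|^2-C$ for $i\ne j$. The sum $\sum_{i\ne j}\iint|x-x'|^2\rho_i\rho_j$ controls the variances of all species and the mutual distances of their centers, hence it controls $\mom$ on $\X_0$. For (d), the $\hat K$-part of the energy is continuous, $F$ is convex, and the remaining part is linear with potentials $\sum_jM_jK_{ij}+U_i$ that are bounded below.
\end{proof}

\section{Existence and properties of the steady state}\label{sec:steady}

\subsection{Minimizers and the Euler--Lagrange system}
\begin{lemma}\label{lem:min}
Assume Hypothesis \ref{hyp:conf} and $g_{ij}\ge0$, and let $F,U$ be $\delta$-small. Then $\E_U$ has a minimizer in $\X_0$. For every minimizer $\bar\rho$, there are constants $C_i$ such that $\bar V_i:=(K*\bar\rho)_i+U_i+\cc[\bar\rho]\cdot x-C_i$ satisfies
\begin{equation}\label{eq:EL}
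 \bar\rho=\Pi(-\bar V),\qquad\text{that is,}\qquad\bar\mu:=\Df F(\bar\rho)+\bar V\ge0,\quad\bar\mu_i\bar\rho_i=0 .
\end{equation}
Further, $|\bar\rho|+|\nabla\bar\rho|\le C$ and $|\nabla\bar V|\le C(1+|x|)$. There is $L_0\geq1$, independent of $F$ and $U$, with
\begin{equation}\label{eq:far}
 \bar\rho=0,\qquad\bar\mu_i=\bar V_i\asymp|x|^2,\qquad x\cdot\nabla\bar V_i\ge c|x|^2\qquad\text{for }|x|\ge L_0 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:kernel}(c),
\begin{equation}\label{eq:coerc}
 \E_U(\rho)\ge c\big(\|\rho\|_{L^2}^2+\mom[\rho]\big)-C\quad\text{on }\X_0 .
\end{equation}
So minimizers exist by Lemma \ref{lem:kernel}(d), and $\|\bar\rho\|_{L^2}+\mom[\bar\rho]\le C$. For $\rho\in\X$, translate $\bar\rho+\theta(\rho-\bar\rho)$ back to $\X_0$, and differentiate its energy at $\theta=0^+$. The translation only affects the $U$-term, where it produces the contribution of $\cc[\bar\rho]$. The result is $\int\mu[\bar\rho]\cdot(\rho-\bar\rho)\ge0$. Hence $\mu_i[\bar\rho]\ge C_i$, with equality on $\{\bar\rho_i>0\}$, which is \eqref{eq:EL}.

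Lemma \ref{lem:kernel}(b) gives $|\nabla\bar V|\le C(1+|x|)$ and $x\cdot\nabla\bar V_i\ge c|x|^2-C$. From $\int\bar\mu_i\bar\rho_i=0$, we then get $|\bar V(0)|\le C$. The remaining claims follow from $\bar\rho=\Pi(-\bar V)$.
\end{proof}

In Sections \ref{sec:sym} to \ref{sec:nondeg}, we are in the quadratic case, and $U=0$. There, minimizers are steady states. Under Hypothesis \ref{hyp:conf}, \emph{every steady state has compact support}. Indeed, $\nabla P(\rho)=-\sum_i\rho_i\nabla(K*\rho)_i$, so by Lemma \ref{lem:kernel}(b) we have $\partial_rP\le-c\sqrt P$ outside of some ball.

\subsection{Radial symmetry}\label{sec:sym}
The following lemma is our substitute for a comparison principle.

\begin{lemma}\label{lem:comp}
Let $y,V:[z_0,z_1]\to\R^n$ be Lipschitz with $y\ge0$, and let $\nu:=Ay+V$ satisfy $y_i\nu_i'=0$ a.e.\ for all $i$. If $V(z_1)-V(z)\in\cone$ for all $z\in[z_0,z_1]$, then
\[
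 y(z_1)=\Pi\big(\nu(z_0)-V(z_1)\big)\le y(z_0).
\]
\end{lemma}
\begin{proof}
Put $\tilde y(z)=\Pi(\nu(z)-V(z_1))$. The argument of $\Pi$ is $Ay(z)$ minus an element of $\cone$, so $\tilde y\le y$ by Lemma \ref{lem:Pi}(b). Thus $\nu_i'=0$ a.e.\ on $\{\tilde y_i>0\}$, and $\tilde y'=\Gamma(\tilde y)\nu'=0$. Therefore $y(z_1)=\tilde y(z_1)=\tilde y(z_0)\le y(z_0)$.
\end{proof}

\begin{proposition}\label{prop:sym}
Under Hypothesis \ref{hyp:attr}, all components of a compactly supported steady state $\rho$ are radial and non-increasing about the point $\bb[\rho]$.
\end{proposition}
\begin{proof}
Fix a direction, say that of $x_1$, and let $x^\alpha$ be the reflection of $x$ in the plane $\{x_1=\alpha\}$. Let $\alpha_0$ be the smallest number such that $\rho(x)\le\rho(x^\alpha)$ whenever $x_1\ge\alpha\ge\alpha_0$. It is finite, and we may assume $\alpha_0=0$. For $V=K*\rho$ and $x_1\geq\alpha$,
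\[
 V(x)-V(x^\alpha)=\int_{z_1>\alpha}\big[K(x-z^\alpha)-K(x-z)\big]\big[\rho(z^\alpha)-\rho(z)\big]\dd z=(x_1-\alpha)\,q(x,\alpha).
\]
Since $|x-z^\alpha|^2-|x-z|^2=4(x_1-\alpha)(z_1-\alpha)$, we can take
\[
 q(x,\alpha)=2\int_{z_1>\alpha}\int_0^1(z_1-\alpha)\,g\Big(\sqrt{|x-z|^2+4\theta(x_1-\alpha)(z_1-\alpha)}\Big)\big[\rho(z^\alpha)-\rho(z)\big]\dd\theta\dd z .
\]
This function is continuous on $\{x_1\ge\alpha\}$, and lies in $\cone$ for $\alpha\ge0$. The points of the segment from $x^\alpha$ to $x$ are the $x^{\alpha'}$ with $\alpha\le\alpha'\le x_1$, and $(A\rho+V)_i$ is locally constant on $\{\rho_i>0\}$. So by Lemma \ref{lem:comp}, if $q(x,\alpha')\in\cone$ for all these $\alpha'$, then
\begin{equation}\label{eq:plane}
 \rho(x)=\Pi\big(A\rho(x^\alpha)-(x_1-\alpha)q(x,\alpha)\big)\le\rho(x^\alpha).
\end{equation}

Suppose that some $\rho_j$ is not even in $x_1$, and let $i\ne j$. By Hypothesis \ref{hyp:attr}, $(A^{[S]}q(x,0))_i>0$ for all $S\ni i$ and all $x$ with $x_1\ge0$. Then \eqref{eq:plane} and Lemma \ref{lem:Pi}(b) give $\rho_i(x)<\rho_i(x^0)$ whenever $x_1>0$ and $\rho_i(x)>0$. So $\rho_i$ is not even either. Thus no component is even, and $q(x,0)\in\cone^\circ$ for all $x_1\ge0$. By compactness, there is $\eta>0$ such that $q(x,\alpha)\in\cone$ for all $x\in\operatorname{supp}\rho$ and $-\eta\le\alpha\le x_1$. Now \eqref{eq:plane} contradicts the minimality of $\alpha_0$.

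So in each direction, $\rho$ is symmetric about a plane and non-increasing away from it. That plane contains $\bb[\rho]$, which proves the claim.
\end{proof}

\subsection{Uniqueness}
We identify radial functions with their profiles. Let $\chi_s=\mathbf 1_{B_s}/|B_s|$. For a radial function $w$ whose profile is locally of bounded variation on $[0,\infty)$, put
\[
 \Mo w(r)=\int_{B_r}\big(w(x)-w(r)\big)\dd x,\qquad\text{so that}\qquad\mathrm d(\Mo w)=-|B_r|\dd w .
\]
If $w$ has compact support, then $w=\int_0^\infty\chi_s\dd(\Mo w)(s)$, and $\Mo w=\int w\dd x$ beyond the support. Brackets $\av\cdot$ denote the average over $t\in(-1,1)$ with density proportional to $(1-t^2)^{(d-1)/2}$. This is the law of one coordinate of a uniform point in $B_1$. Inside the brackets, $g$ stands for $g(\sqrt{r^2+s^2-2rst})$.

\begin{lemma}\label{lem:G}
For any radial $K\in C^2$, we have $\partial_r(K*\chi_s)=r\av g$. Moreover, the function $G(r,s):=-\Mo(K*\chi_s)(r)$ satisfies
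\begin{equation}\label{eq:G}
 \partial_rG=r|B_r|\,\av g,\qquad\partial_sG=-r|B_r|\,\av{tg}.
\end{equation}
\end{lemma}
\begin{proof}
Integrate $\partial_1K(re_1-z)$ over a chord of $B_s$ that is parallel to $e_1$. At both endpoints, $|re_1-z|^2=r^2+s^2-2rz_1$. So the result equals the integral of $r\,g(\sqrt{r^2+s^2-2rz_1})$ over the same chord. This proves the first claim, and the formula for $\partial_rG$.

For $\partial_sG$, we may assume by uniform approximation that $g(\varrho)=\gamma(\varrho^2/2)$ with a polynomial $\gamma$. Integration by parts shows $(d+1)\av{t\gamma}=-rs\av{(1-t^2)\gamma'}$. Hence
\[
 -\partial_r\big(r^{d+1}\av{t\gamma}\big)=r^{d+1}\av{[s(1-t^2)-t(r-st)]\gamma'}=r^{d+1}\av{(s-rt)\gamma'}=\partial_s\big(r^{d+1}\av\gamma\big).
\]
Integrate in $r$, and use $G(0,s)=0$.
\end{proof}

We will repeatedly use this consequence of Hypothesis \ref{hyp:attr}:
\begin{itemize}
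\item[(P)] Let $\varphi(s,t)\in\R^n_{\ge0}$ be bounded, and zero for large $s$. If $\varphi_j$ does not vanish a.e., and if $i\in S\setminus\{j\}$, then $r\mapsto\big(A^{[S]}\int_0^\infty\av{g\varphi}|B_s|\dd s\big)_i$ is continuous and positive on $[0,\infty)$.
\end{itemize}

Let $\rho$ be a compactly supported steady state with $\bb[\rho]=0$. Write $\{\rho_i>0\}=B_{R_i}$, $S_r=\{i:R_i>r\}$, $V=K*\rho$ and $f^*=-\rho'\ge0$. By Lemma \ref{lem:G},
\begin{equation}\label{eq:fstar}
 V'(r)=r\int_0^\infty\av gf^*(s)|B_s|\dd s,\qquad f^*(r)=A^{[S_r]}V'(r).
\end{equation}
So (P) yields
\begin{equation}\label{eq:strict}
 V'(r)\in\cone^\circ\ \text{ for }r>0,\qquad f_i^*(r)\asymp r\ \text{ on }(0,R_i).
\end{equation}
For a.e.\ $r>R_i$, with $S=S_r$, the derivative of $(A\rho+V)_i$ is $V_i'-A_{iS}A_{SS}^{-1}V_S'$. By the Schur complement formula, this is a positive multiple of $(A^{[S\cup\{i\}]}V')_i$. Hence
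\begin{equation}\label{eq:slack}
 (A\rho+V)_i\ \text{ is constant on }[0,R_i]\text{ and strictly increasing on }[R_i,\infty).
\end{equation}

\begin{proposition}\label{prop:uniq}
Under Hypothesis \ref{hyp:attr}, there is at most one compactly supported steady state in $\X_0$.
\end{proposition}
\begin{proof}
Put $m=\Mo\rho$ and $\phi=-\Mo V$. By \eqref{eq:strict}, $m_i$ maps $[0,R_i]$ homeomorphically onto $[0,M_i]$; let $s_i$ be the inverse. With $G_j$ denoting the $j$th column of $G$,
\[
 \phi(r)=\sum_j\int_0^{M_j}G_j\big(r,s_j(\sigma)\big)\dd\sigma .
\]
We apply Lemma \ref{lem:comp} on $[0,r]$ to $y=\mathbf M-m$ and the potential $\phi$. Indeed, $\phi'=|B_r|V'\in\cone$, and the $i$th component of $Ay+\phi=A\mathbf M-\Mo(A\rho+V)$ is constant on $\{y_i>0\}=[0,R_i)$. We obtain
\begin{equation}\label{eq:m}
 \mathbf M-m(r)=\Pi\big(A\mathbf M-\phi(r)\big).
\end{equation}

Let $\tilde\rho\neq\rho$ be a second steady state. Then $\tau:=\max_{j,\sigma}|s_j(\sigma)-\tilde s_j(\sigma)|>0$. Exchanging the two states if necessary, there are $i$ and $\sigma_0$ with $s_i(\sigma_0)=r+\tau$, where $r:=\tilde s_i(\sigma_0)$. Along the segment from $(r,\tilde s_j(\sigma))$ to $(r+\tau,s_j(\sigma))$, the derivative of $G_j$ is, by \eqref{eq:G}, a positive multiple of
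\[
 \big\langle\big[\tau-t\,(s_j(\sigma)-\tilde s_j(\sigma))\big]\,g_j\big\rangle ,
\]
where $g_j$ is the $j$th column of $g$. The square bracket is positive, since $|t|<1$. Integrating and summing over $j$, we find $\phi(r+\tau)-\tilde\phi(r)\in\cone^\circ$. So also $\phi(r')-\tilde\phi(r)\in\cone$ for some $r'<r+\tau$. Now \eqref{eq:m} and Lemma \ref{lem:Pi}(b) give $m_i(r')\ge\tilde m_i(r)=\sigma_0=m_i(r+\tau)$. This is impossible, because $m_i$ is strictly increasing on $[0,r+\tau]\subset[0,R_i]$.
\end{proof}

From now on, we assume both hypotheses. We have proved the first claim of Theorem \ref{thm:main}. The symbols $R_i$, $S_r$ and $f^*$ now refer to the unique steady state $\rho^*\in\X_0$.

\subsection{Non-degeneracy}\label{sec:nondeg}
For $d\ge2$ and $\ell\geq1$, let $P_\ell$ be the Gegenbauer polynomial associated with spherical harmonics of degree $\ell$ in $\Rd$, with $P_\ell(1)=1$. Put $Q_\ell=P_\ell'/P_\ell'(1)$, which is the corresponding polynomial of degree $\ell-1$ in $\R^{d+2}$. Then $Q_1=1$ and $Q_2=t$, and we adopt these two formulas also for $d=1$. For $\ell\ge2$, we have $|Q_\ell|<1$ a.e.\ in $(-1,1)$. Define
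\[
 \Ko_\ell f(r)=r\int_0^\infty\av{Q_\ell\,g}f(s)|B_s|\dd s .
\]

\begin{lemma}\label{lem:modes}
Let $K\in C^2$ be radial.

\emph{(a)} If $Y$ is a spherical harmonic of degree $\ell\ge1$, and $f$ is a bounded radial function with compact support, then $K*(fY)=-(\Ko_\ell f)\,Y$.

\emph{(b)} If $w$ is radial with a compactly supported profile of bounded variation, $\int w\dd x=0$, and $f=\Mo w/|B_r|$, then $\Mo(K*w)=-|B_r|\,\Ko_2f$.
\end{lemma}
\begin{proof}
For $d\ge2$, the Funk--Hecke formula says that $K*(fY)=Y\int k_\ell(r,s)f(s)s^{d-1}\dd s$ with
\[
 k_\ell(r,s)=|\mathbb S^{d-2}|\int_{-1}^1K\big(\sqrt{r^2+s^2-2rst}\big)P_\ell(t)(1-t^2)^{\frac{d-3}2}\dd t .
\]
The Gegenbauer equation reads $(d-1)(1-t^2)^{\frac{d-3}2}P_\ell=-\big((1-t^2)^{\frac{d-1}2}Q_\ell\big)'$. Integration by parts gives $k_\ell=-|B_1|\,rs\av{Q_\ell g}$. For $d=1$, only $Y=\operatorname{sign}x$ occurs, and $K(r-s)-K(r+s)=-2rs\av g$. For (b), we have $\Mo(K*w)=-\int G(\cdot,s)\dd(\Mo w)(s)=\int\partial_sG\,\Mo w\dd s$, and we insert \eqref{eq:G}.
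\end{proof}

Let $\mathcal T$ be the space of $w\in L^2(\Rd;\R^n)$ such that each $w_i$ has zero mass and vanishes outside of $B_{R_i}$. Let $\mathcal T_0\subset\mathcal T$ be the subspace where $\sum_i\int xw_i\dd x=0$.

\begin{proposition}\label{prop:nondeg}
If $w\in\mathcal T_0$, and $(Aw+K*w)_i$ is constant on $B_{R_i}$ for each $i$, then $w=0$. Moreover, $\mathcal Q(w):=\int w\cdot(Aw+K*w)\dd x>0$ for all $w\in\mathcal T_0\setminus\{0\}$.
\end{proposition}
\begin{proof}
With the vector $\gamma$ of constants, the equation reads $w=-A^{[S_r]}(K*w-\gamma)$. So $w$ is bounded and piecewise $C^1$. By Lemma \ref{lem:modes}(a), the coefficient $f$ of any spherical harmonic of degree $\ell\ge1$ in $w$ solves
\begin{equation}\label{eq:mode}
 f=A^{[S_r]}\Ko_\ell f .
\end{equation}
For the radial part $w^0$, the function $f=\Mo w^0/|B_r|$ has $f_i=0$ beyond $R_i$. Applying $\Mo$ to the equation on $B_{R_i}$, and using Lemma \ref{lem:modes}(b), we see that $f$ solves \eqref{eq:mode} with $\ell=2$. In all cases $|f|\le Cr$, so $|f_i|\le Cf_i^*$ by \eqref{eq:strict}. By \eqref{eq:fstar}, $f^*$ solves \eqref{eq:mode} with $\ell=1$.

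Let $\ell\ge2$, and let $\theta\geq0$ be minimal with $|f_i|\le\theta f_i^*$ for all $i$. Then
\[
 \theta f^*\pm f=rA^{[S_r]}\int_0^\infty\big\langle g\,(\theta f^*\pm Q_\ell f)\big\rangle|B_s|\dd s .
\]
If $\theta>0$, then (P) applies with every $j$, and shows that $\theta f_i^*\pm f_i\ge\theta'f_i^*$ for some $\theta'>0$ and all $i$. This contradicts minimality, so $f=0$.

Let $\ell=1$, and let $\theta\in\R$ be minimal with $\psi:=\theta f^*-f\ge0$. Then $\psi$ solves \eqref{eq:mode}. If some $\psi_j\ne0$, then (P) gives $\psi_i\ge\theta'f_i^*$ with $\theta'>0$, first for $i\ne j$, and then also for $i=j$. This is again a contradiction, so $f=\theta f^*$.

It follows that $w=z\cdot\nabla\rho^*$ for some $z\in\Rd$, and $0=\sum_i\int xw_i=-Mz$.

Finally, let $w\in\mathcal T$ be bounded, with $w_i$ compactly supported in $B_{R_i}$. Then $\frac12\theta^2\mathcal Q(w)=\E(\rho^*+\theta w)-\E(\rho^*)\ge0$ for small $\theta$. By density, $\mathcal Q\ge0$ on $\mathcal T$. So $\mathcal Q(w)=0$ implies the equation that we have just solved.
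\end{proof}

\subsection{Properties of the perturbed minimizers}
We return to general $F$ and $U$. Let $V^*$ and $\mu^*$ be the functions $\bar V$ and $\bar\mu$ of Lemma \ref{lem:min} for the minimizer $\rho^*$ of $\E$.

\begin{lemma}\label{lem:stable}
Let $F^k,U^k$ be $\delta_k$-small with $\delta_k\to0$, and let $\bar\rho^k$ be corresponding minimizers. Then $\bar\rho^k\to\rho^*$ uniformly, and $\bar V^k\to V^*$ in $C^1_{\rm loc}$. In particular, there are $r_0\in(0,\frac12)$ and $c_0>0$ with the following property. For each $L\ge L_0$, there is $\kappa_L>0$ such that for all sufficiently small $\delta$, every minimizer satisfies $\bar\rho_i\ge c_0$ in $B_{2r_0}$, and
\begin{equation}\label{eq:margin}
 \big(\Gamma(y)\,\partial_r\bar V(x)\big)_i\ge\kappa_L\qquad\text{for }r_0\le|x|\le2L,\ y\ge0,\ i\in S(y).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:min}, subsequences converge in the stated sense. Any limit satisfies \eqref{eq:EL} for the quadratic $F$ and $U=0$. So it is a steady state, and equals $\rho^*$. The constants in the limit of $\bar V^k$ are fixed by $\bar\mu^k(0)=0$. The last claim follows from \eqref{eq:strict}.
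\end{proof}

\section{Minimizing movement scheme}\label{sec:jko}

We use the semi-implicit scheme of Di Francesco, Esposito and Fagioli \cite{DEF}. The construction is largely standard. The point is that we need \eqref{eq:EI} with the full dissipation, and for almost every starting time.

\begin{proposition}\label{prop:exist}
Let $F,W$ be $\delta$-small. For every $\rho^0\in\X$, there is an energy solution of \eqref{eq:pert} with $\rho(0)=\rho^0$.
\end{proposition}
\begin{proof}
Let $\dst$ be the product Wasserstein distance. Given $\rho^m$, put $U^m=W*\rho^m$. For $0<\sigma\le\tau$, let $\rho^{m,\sigma}$ be a minimizer in $\X$ of
\[
 \frac1{2\sigma}\dst(\cdot,\rho^m)^2+\E_{U^m},
\]
which exists for small $\tau$ by Lemma \ref{lem:kernel}(d). Set $\rho^{m+1}=\rho^{m,\tau}$ and $d_m=\dst(\rho^{m+1},\rho^m)$. In this proof, constants may depend on $\rho^0$ and on a time horizon $T\geq m\tau$.

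\emph{Step 1: Estimates.} We have $|\nabla U^m|\le C(1+|x|+\mom[\rho^m]^{1/2})$. So comparison with $\rho^m$ gives
\[
 \frac1{4\sigma}\dst(\rho^{m,\sigma},\rho^m)^2+\E_0(\rho^{m,\sigma})\le\E_0(\rho^m)+C\sigma(1+\mom[\rho^m]).
\]
Since $\mom[\rho^m]\le C+C\sum_{l<m}d_l^2/\tau$, the discrete Gronwall lemma bounds $\E_0$ and $\mom$ at all $\rho^{m,\sigma}$, and gives $\sum_md_m^2\le C\tau$.

Along the heat flow, the derivative of $\int F(\rho)$ is at most $-c\|\nabla\rho\|^2_{L^2}$, and the derivative of the other terms in $\E_{U^m}$ is at most $C$. The flow interchange argument of \cite{MMS} therefore gives
\[
 c\,\sigma\|\nabla\rho^{m,\sigma}\|_{L^2}^2\le\operatorname{Ent}(\rho^m)-\operatorname{Ent}(\rho^{m,\sigma})+C\sigma,\qquad\operatorname{Ent}(\rho)=\sum_i\int\rho_i\log\rho_i\dd x .
\]
The entropy is bounded in terms of $\|\rho\|_{L^2}$ and $\mom[\rho]$. Hence $\rho^{m,\sigma}\in H^1$, and $\sum_m\tau\|\nabla\rho^{m+1}\|^2_{L^2}\le C$.

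Now push a single species forward by $\mathrm{id}+\theta\zeta$ with $\zeta\in C_c^\infty$. This variation is differentiable in $L^2$, because $\rho^{m,\sigma}\in H^1$. We find that the optimal map from $\rho_i^{m,\sigma}$ to $\rho_i^m$ is $\mathrm{id}+\sigma v_i^{m,\sigma}$, where $v^{m,\sigma}=\nabla[\Df F(\rho^{m,\sigma})+K*\rho^{m,\sigma}+U^m]$. In particular,
\begin{equation}\label{eq:slope}
 \frac{\dst(\rho^{m,\sigma},\rho^m)^2}{\sigma^2}=\sum_i\int\rho_i^{m,\sigma}|v_i^{m,\sigma}|^2\dd x ,
\end{equation}
and for every $\varphi\in C^2$ with bounded Hessian,
\begin{equation}\label{eq:discweak}
 \int\varphi\,(\rho_i^{m+1}-\rho_i^m)\dd x=-\tau\int\rho_i^{m+1}v_i^{m,\tau}\cdot\nabla\varphi\dd x+O\big(\|\nabla^2\varphi\|_\infty d_m^2\big).
\end{equation}

\emph{Step 2: The limit.} Let $\rho^\tau$ be the piecewise constant interpolation. By the usual Arzel\`a--Ascoli argument, a subsequence converges weakly in $L^2$ at every $t$ to a weakly continuous curve $\rho$ in $\X$. By the $H^1$ and moment bounds and the Aubin--Lions theorem of \cite[Theorem 2]{RS}, it also converges strongly in $L^2((0,T)\times\Rd)$, and, for a further subsequence, in $L^2(\Rd)$ at a.e.\ $t$. The gradients of $\Df F(\rho^\tau)$ converge weakly in $L^2$, and the gradients of the nonlocal terms converge locally uniformly in $x$. So the fluxes converge weakly in $L^1_{\rm loc}$, and \eqref{eq:discweak} shows that $\rho$ solves \eqref{eq:pert}.

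\emph{Step 3: Second moments.} Let $X=1+|x|^2$ and $\varphi=X^2/(\Lambda+X)$ with $\Lambda\geq1$. Then $\sqrt X|\nabla\varphi|\le4\varphi$ and $|\nabla^2\varphi|\le C\min\{1,X/\Lambda\}$. Summing \eqref{eq:discweak} over $i$, and using \eqref{eq:P}, we get
\[
 \sum_i\int\varphi\,(\rho_i^{m+1}-\rho_i^m)\le\tau\int P(\rho^{m+1})|\Delta\varphi|+C\tau\sum_i\int\varphi\rho_i^{m+1}+Cd_m^2 .
\]
Gronwall's lemma and the strong $L^2$ convergence imply
\[
 \lim_{\Lambda\to\infty}\limsup_{\tau\to0}\ \sup_{t\le T}\int\varphi\,|\rho^\tau(t)|\dd x=0 .
\]
So the second moments are uniformly integrable in the limit. Hence $\E_0(\rho^\tau(s))\to\E_0(\rho(s))$ for a.e.\ $s$, and the fluxes can be tested against fields of linear growth.

\emph{Step 4: The energy inequality.} We use De Giorgi's identity \cite[Theorem 3.1.4]{AGS}, and then \eqref{eq:discweak} with $\varphi=U_i^m$:
\begin{align*}
 \frac{d_m^2}{2\tau}+\int_0^\tau\frac{\dst(\rho^{m,\sigma},\rho^m)^2}{2\sigma^2}\dd\sigma&=\E_{U^m}(\rho^m)-\E_{U^m}(\rho^{m+1})\\
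 &=\E_0(\rho^m)-\E_0(\rho^{m+1})+\tau\sum_i\int\rho_i^{m+1}v_i^{m,\tau}\cdot\nabla U_i^m\dd x+O(d_m^2).
\end{align*}
Sum over the steps between $s$ and $t$. At a.e.\ time $m\tau+\sigma$, both $\rho^{m+1}$ and $\rho^{m,\sigma}$ converge weakly to the value of $\rho$, which is in $H^1$. By \eqref{eq:slope}, Lemma \ref{lem:compact} and Fatou's lemma, each of the two terms on the left contributes at least $\frac12\int_s^t\sum_i\int\rho_i|v_i|^2$ in the limit. On the right, we use Step 3, and lower semi-continuity at time $t$. This gives \eqref{eq:EI}.
\end{proof}

\section{Exponential convergence to equilibrium}\label{sec:decay}

Let $F,U$ be $\delta$-small, and let $\bar\rho,\bar V,\bar\mu$ be as in Lemma \ref{lem:min}. Define
\begin{equation}\label{eq:e}
 e(x,y):=F(y)-F(\bar\rho(x))+\bar V(x)\cdot(y-\bar\rho(x))\asymp|y-\bar\rho(x)|^2+\bar\mu(x)\cdot y\qquad(y\geq0).
\end{equation}
For $\rho\in\X_0$, we abbreviate $e=e(x,\rho(x))$, and
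\[
 u=\rho-\bar\rho,\quad H=\int e\dd x,\quad\xi=\Df F(\rho)+\bar V,\quad\mathfrak d=\sum_i\rho_i|\nabla\xi_i|^2,\quad\bar\D=\int\mathfrak d\dd x .
\]
So $H$ and $\bar\D$ are the relative energy and the dissipation in the frozen potential $\bar V$. Since $u$ has zero masses and zero total first moment, and by \eqref{eq:far},
\begin{equation}\label{eq:split}
 \E_U(\rho)-\E_U(\bar\rho)=H+\frac12\int u\cdot K*u\dd x,\qquad\|u\|_{L^2}^2+\nw u^2\le CH .
\end{equation}
For $\rho\in H^1$, we also have
\begin{equation}\label{eq:muxi}
 \nabla\mu_i[\rho]=\nabla\xi_i+\nabla(K*u)_i+\cc[\rho]-\cc[\bar\rho],\qquad|\cc[\rho]-\cc[\bar\rho]|\le C\delta\nw u .
\end{equation}

\subsection{Controlling the energy across the free boundaries}
\begin{proposition}\label{prop:key}
There are $\delta,\eta_0,C>0$ such that all $\rho\in\X_0\cap H^1$ with $\|u\|_{L^2}\le\eta_0$ satisfy
\begin{equation}\label{eq:key}
 H\le C\bar\D+C\Big|\int_{B_{2r_0}}\xi\dd x\Big|^2 .
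\end{equation}
\end{proposition}
\begin{proof}
We may assume $\bar\D<\infty$. By \eqref{eq:P}, $P=P(\rho)$ satisfies
\begin{equation}\label{eq:gradP}
 \nabla P=\sum_i\rho_i(\nabla\xi_i-\nabla\bar V_i).
\end{equation}

\emph{Step 1: Large densities.} Fix a constant $\Lambda$ such that $P(y)>\Lambda$ implies $|y|\ge2\|\bar\rho\|_\infty+1$. On $\Omega=\{P>\Lambda\}$, we have $|u|\ge|\rho|/2\ge1/2$. So $|\Omega|\le4\eta_0^2$, and by \eqref{eq:far}, $|\nabla P|\le\mathfrak d+C(1+|x|)|\rho|\le\mathfrak d+Ce$ on $\Omega$. H\"older's and Sobolev's inequalities yield
\begin{equation}\label{eq:Z}
 Z:=\int(P-\Lambda)_+\dd x\le C|\Omega|^{1/d}\int_\Omega|\nabla P|\dd x\le C\eta_0^{2/d}(\bar\D+H).
\end{equation}

\emph{Step 2: The far field.} Let $L\ge L_0$. Take a cut-off $0\le\zeta\le1$ that vanishes in $B_L$, equals one outside of $B_{2L}$, and has $|x||\nabla\zeta|\le C$. Test \eqref{eq:gradP} with $\zeta x$. By \eqref{eq:far} and Young's inequality,
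\[
 \int\zeta|x|^2|\rho|\dd x\le C\bar\D+C\int_{|x|>L}P\dd x .
\]
Now $P\le C|\rho|+(P-\Lambda)_+$, and $\int_{|x|>L}|\rho|\le CL^{-2}H$. Moreover, $e\le C(P+|x|^2|\rho|)$ for $|x|\geq L_0$. So $\int_{|x|>2L}e\le C(\bar\D+Z+L^{-2}H)$, with $C$ independent of $L$. We fix $L$ large enough to absorb the last term, and obtain
\begin{equation}\label{eq:step2}
 H\le2\int_{B_{2L}}e\dd x+C(\bar\D+Z).
\end{equation}
We then choose $\delta$ so small that Lemma \ref{lem:stable} applies with this $L$, and write $\kappa=\kappa_L$.

\emph{Step 3: The core.} In $B=B_{2r_0}$, we have $\bar\mu=0$. So $\xi=\Df F(\rho)-\Df F(\bar\rho)$, and $e\asymp|u|^2\asymp|\xi|^2$. Fix $\sigma>0$ such that $|\xi|\le2\sigma$ implies $\rho_i\ge c_0/2$ for all $i$. Let $\theta=\min\{1,(2-|\xi|/\sigma)_+\}$. Then $|\nabla\theta|^2+|\nabla(\theta\xi)|^2\le C\mathfrak d$ in $B$. For small $\eta_0$, we have $\theta=1$ on at least half of $B$. Poincar\'e's inequality gives
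\[
 \int_B(1-\theta)^2\le C\bar\D,\qquad\int_B|\theta\xi|^2\le C\bar\D+C\Big|\int_B\theta\xi\Big|^2 .
\]
Since $|\xi|^2\le C+C(P-\Lambda)_+$ in $B$, the first bound implies $\int_B|(1-\theta)\xi|^2\le C(\bar\D+Z)$. Therefore
\begin{equation}\label{eq:step3}
 \int_B\big(e+|\xi|^2\big)\dd x\le C\Big(\bar\D+Z+\Big|\int_B\xi\dd x\Big|^2\Big).
\end{equation}

\emph{Step 4: The rays.} For a.e.\ direction, the restriction of $\rho$ to the ray belongs to $H^1(r_0,2L)$. Fix such a ray and a point $r_1\in(r_0,2r_0)$, and regard all functions as functions of the radius. For $r_1\le r\le s\le2L$, let
\[
 y(r,s):=\Pi\big(\xi(r)-\bar V(s)\big)=\Pi\big(\Df F(\rho(r))-[\bar V(s)-\bar V(r)]\big).
\]
This is the equilibrium continuation of the state at $r$. We have $y(s,s)=\rho(s)$. By \eqref{eq:margin} and Lemma \ref{lem:Pi}(b),
\begin{equation}\label{eq:extinct}
 y_i(r,s)\le\big(\rho_i(r)-\kappa(s-r)\big)_+ .
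\end{equation}
By \eqref{eq:KKT}, the vectors $\Df F(y)+\bar V(s)$ and $\xi(r)$ agree in the components $i\in S(y)$. So Lemma \ref{lem:Pi}(a) gives
\[
 \frac{\partial}{\partial r}\,e\big(s,y(r,s)\big)=\xi(r)\cdot\Gamma\big(y(r,s)\big)\,\xi'(r).
\]
The same computation along the path $\vartheta\mapsto\Pi(\vartheta\xi(r_1)-\bar V(s))$, which starts at $\bar\rho(s)$, shows that $e(s,y(r_1,s))\le C|\xi(r_1)|^2$. By \eqref{eq:extinct}, the entry $\Gamma_{ij}(y(r,s))$ vanishes unless $\kappa(s-r)<\min\{\rho_i(r),\rho_j(r)\}$. We integrate over $r\in(r_1,s)$ and $s\in(r_1,2L)$, and exchange the order of integration:
\[
 \int_{r_1}^{2L}e\dd s\le C|\xi(r_1)|^2+C\sum_{i,j}\int_{r_1}^{2L}\min\{\rho_i,\rho_j,1\}\,|\xi_i|\,|\xi_j'|\dd r .
\]
Now $|\xi_i|\le\bar\mu_i+C|u|$, and $\bar\mu$ is bounded in $B_{2L}$. Thus $\min\{\rho_i,1\}\xi_i^2\le Ce$ by \eqref{eq:e}, and each integrand on the right is at most $C\sqrt{e\,\mathfrak d}$. By Young's inequality,
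\[
 \int_{r_1}^{2L}e\dd r\le C|\xi(r_1)|^2+C\int_{r_1}^{2L}\mathfrak d\dd r .
\]
We average over $r_1$ and over the directions. Since $r^{d-1}\asymp1$ on $(r_0,2L)$, we obtain
\[
 \int_{B_{2L}\setminus B}e\dd x\le C\int_B|\xi|^2\dd x+C\bar\D .
\]
Combine this with \eqref{eq:step2} and \eqref{eq:step3}. For small $\eta_0$, the term $Z$ is absorbed by means of \eqref{eq:Z}.
\end{proof}

\subsection{The energy--dissipation inequality}
\begin{theorem}\label{thm:ineq}
There are $\delta_0,C>0$ such that for all $\delta_0$-small $F,U$, the minimizer $\bar\rho$ of $\E_U$ in $\X_0$ is unique, and
\begin{align}
 C^{-1}H\le\E_U(\rho)-\E_U(\bar\rho)&\le CH&&\text{for all }\rho\in\X_0,\label{eq:growth}\\
 H&\le C\D_U(\rho)&&\text{for all }\rho\in\X_0\cap H^1 .\label{eq:dissip}
\end{align}
\end{theorem}
\begin{proof}
The upper bound in \eqref{eq:growth} follows from \eqref{eq:split} and Lemma \ref{lem:kernel}(a). Uniqueness follows from the lower bound. We prove the lower bound and \eqref{eq:dissip} by contradiction. So let $F^k,U^k$ be $\delta_k$-small with $\delta_k\to0$, let $\bar\rho^k$ be minimizers, and let $\rho^k\in\X_0$ have $\eta_k^2:=H_k>0$. We pass to subsequences without saying so.

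\emph{Step 1: Blow-up limits.} Suppose that $\eta_k\to0$. Then $w^k:=u^k/\eta_k\rightharpoonup w$ in $L^2$. By \eqref{eq:far}, $\int_{|x|>L_0}|x|^2|w^k|\le C\eta_k$. On a compact set disjoint from $\overline{B_{R_i}}$, we have $\mu_i^*>0$ by \eqref{eq:slack}. So for large $k$, $\bar\mu_i^k$ is bounded away from zero there, $\bar\rho_i^k$ vanishes, and the integral of $|w_i^k|$ is $O(\eta_k)$. It follows that $w\in\mathcal T_0$, that $\int w^k\cdot K*w^k\to\int w\cdot K*w$, and that $\nabla K*w^k\to\nabla K*w$ boundedly and locally uniformly.

\emph{Step 2: The lower bound in \eqref{eq:growth}.} Suppose that the energy gap of $\rho^k$ is at most $H_k/k$. In general,
\begin{equation}\label{eq:Hupper}
 H\le C\big(1+\|\rho\|_{L^2}^2+\mom[\rho]\big).
\end{equation}
With \eqref{eq:coerc}, this shows that $H_k$ is bounded, and that the gaps tend to zero. So any weak limit of $\rho^k$ minimizes $\E$, and equals $\rho^*$. Thus $u^k\rightharpoonup0$ with bounded second moments, and $\int u^k\cdot K*u^k\to0$ by \eqref{eq:Khat}. By \eqref{eq:split}, $\eta_k\to0$.

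Dividing \eqref{eq:split} by $\eta_k^2$ now gives $1+\frac12\int w\cdot K*w=0$. On the other hand, $H_k\ge\frac12\int u^k\cdot Au^k-\delta_k\|u^k\|_{L^2}^2$, so $\frac12\int w\cdot Aw\le1$. Hence $w\ne0$ and $\mathcal Q(w)\le0$, contrary to Proposition \ref{prop:nondeg}.

\emph{Step 3: States with small dissipation.} Suppose that $\rho^k\in H^1$ and $\D_k:=\D_{U^k}(\rho^k)\le H_k/k$. For any $\rho\in\X_0\cap H^1$ with finite dissipation, we have the virial identity
\[
 \sum_i\int\rho_i\,x\cdot\nabla\mu_i=-d\int P+\frac12\sum_{i,j}\iint(x-x')\cdot\nabla K_{ij}(x-x')\rho_i(x)\rho_j(x')+\sum_i\int\rho_i\,x\cdot\nabla U_i .
\]
With Lemma \ref{lem:kernel}(c), it gives $\mom\le C(1+\|\rho\|_{L^2}^2+\D_U)$. Estimate \eqref{eq:sob} and interpolation with $L^1$ give $\|\rho\|^2_{L^2}\le C(1+\D_U^{1/2}+\mom^{1/2})$. So $\|\rho\|_{L^2}^2+\mom\le C(1+\D_U)$. By \eqref{eq:Hupper}, $H_k$ and $\mom[\rho^k]$ are bounded, and $\D_k\to0$.

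The fields $\nabla K*\rho^k$ are equi-Lipschitz and bounded at the origin, so Lemma \ref{lem:compact} applies. It shows that $\rho^k$ converges in $L^2$ and in $\nw\cdot$ to a steady state in $\X_0$, which must be $\rho^*$. By \eqref{eq:muxi}, $\bar\D_k\le2\D_k+C\nw{u^k}^2\to0$. Hence $\eta_k\to0$ by Proposition \ref{prop:key}, and Step 1 applies.

\emph{Step 4: The linearized equation.} Fix $i$ and a ball $B'\Subset B_{R_i}$. For large $k$, we have $\bar\mu_i^k=0$ in $B'$. So $\xi_i^k=\partial_iF^k(\rho^k)-\partial_iF^k(\bar\rho^k)$ there, and $\xi_i^k/\eta_k\rightharpoonup(Aw)_i$ in $L^2(B')$.

To cut out the holes of $\rho_i^k$, we use the truncation $\rho^{k,s}$ from \eqref{eq:trunc}. Fix $s>0$ so small that, in $B'$ and for large $k$, $|u^k|\le s$ implies $\rho_i^{k,s}\ge s$. Let $\theta_k=\min\{1,\rho_i^{k,s}/s\}$. Then $\rho_i^k>s$ wherever $\theta_k>0$. In $B'$, the functions $1-\theta_k$ and $\nabla\theta_k$ vanish a.e.\ outside of $\{|u^k|>s\}$, which has measure $O(\eta_k^2)$. By \eqref{eq:trunc}, $|\nabla\theta_k|^2\le C_s(1+\sum_j\rho_j^k|\nabla\mu_j[\rho^k]|^2)$ in $B'$. Therefore
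\[
 \|1-\theta_k\|_{L^2(B')}+\|\nabla\theta_k\|_{L^2(B')}=O(\eta_k),\qquad\|\theta_k\nabla\mu_i[\rho^k]\|_{L^2(B')}=o(\eta_k).
\]
So $\theta_k\xi_i^k/\eta_k\to(Aw)_i$ in distributions. By \eqref{eq:muxi},
\[
 \frac{\nabla(\theta_k\xi_i^k)}{\eta_k}=\frac{\theta_k\nabla\mu_i[\rho^k]+\xi_i^k\nabla\theta_k}{\eta_k}-\theta_k\nabla(K*w^k)_i+O(\delta_k)\longrightarrow-\nabla(K*w)_i\quad\text{in }L^1(B').
\]
Thus $(Aw+K*w)_i$ is constant on $B_{R_i}$ for each $i$, and $w=0$ by Proposition \ref{prop:nondeg}.

\emph{Step 5: Conclusion.} Now $\nabla K*w^k\to0$ boundedly and locally uniformly, and the $\rho^k$ are tight. So \eqref{eq:muxi} gives $\bar\D_k=o(\eta_k^2)$. Also, $\int_{B_{2r_0}}\xi^k=o(\eta_k)$. Then \eqref{eq:key} says that $\eta_k^2=o(\eta_k^2)$, which is absurd.
\end{proof}

\subsection{Exponential decay}
\begin{proof}[Proof of Theorem \ref{thm:pert}]
Energy solutions exist by Proposition \ref{prop:exist}.

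\emph{The travelling wave.} Let $\mathcal B$ be the set of $\rho\in\X_0$ that are supported in $\overline{B_{L_0}}$ and obey the $L^\infty$ bound from Lemma \ref{lem:min}. It is complete for $\nw\cdot$. For $\rho\in\mathcal B$, the potential $U=W*\rho$ is $C\delta$-small. If $C\delta\le\delta_0$, then $\E_U$ has a unique minimizer $\Phi(\rho)\in\mathcal B$. Take a second point $\tilde\rho\in\mathcal B$, with potential $\tilde U$. Then $\|\nabla(U-\tilde U)\|_\infty\le C\delta\nw{\rho-\tilde\rho}$. Adding the lower bounds in \eqref{eq:growth} for $U$ and for $\tilde U$ yields
\[
 c\,\nw{\Phi(\rho)-\Phi(\tilde\rho)}^2\le\int(U-\tilde U)\cdot\big(\Phi(\tilde\rho)-\Phi(\rho)\big)\dd x\le C\delta\nw{\rho-\tilde\rho}\nw{\Phi(\rho)-\Phi(\tilde\rho)} .
\]
So $\Phi$ is a contraction for small $\delta$. Let $\bar\rho$ be its fixed point, and from now on, put $U=W*\bar\rho$ and $\bar\cc=\cc[\bar\rho]$. By \eqref{eq:EL}, the field $v_i$ in \eqref{eq:pert} equals $-\bar\cc$ a.e.\ on $\{\bar\rho_i>0\}$. Hence $\bar\rho(x-\bar\cc t)$ solves \eqref{eq:pert}. If $W_{ij}(x)=W_{ji}(-x)$, then $\bar\cc=0$ by antisymmetry.

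\emph{Decay.} Let $\rho$ be an energy solution, and $\bb(t)=\bb[\rho(t)]$. Since $\rho_i|v_i|^2$ and $|x|^2\rho_i$ are integrable, we may test the equation with functions of quadratic growth. This gives $\dot\bb=-\frac1M\sum_i\int\rho_iv_i$, and
\begin{equation}\label{eq:dU}
 \frac{\mathrm d}{\mathrm dt}\int\rho\cdot U(\cdot-\bb)\dd x=-\sum_i\int\rho_i\,(v_i+\dot\bb)\cdot\nabla U_i(\cdot-\bb)\dd x .
\end{equation}
We pass to the moving frame $\hat\rho(t)=\rho(t,\cdot+\bb(t))\in\X_0$, and put $u=\hat\rho-\bar\rho$ and $E(t)=\E_U(\hat\rho(t))-\E_U(\bar\rho)$. In that frame,
\begin{equation}\label{eq:v}
 v_i=\nabla\mu_i[\hat\rho]-\cc[\hat\rho]+\nabla(W*u)_i .
\end{equation}
Add \eqref{eq:dU} to \eqref{eq:EI}, and use \eqref{eq:momentum} and $\sum_i\int\hat\rho_i(v_i+\dot\bb)=0$. We find
\begin{align*}
 E(t)-E(s)&\le-\int_s^t\sum_i\int\hat\rho_i\,(v_i+\dot\bb)\cdot\nabla\mu_i[\hat\rho]\\
 &=-\int_s^t\Big(\D_U(\hat\rho)+\sum_i\int\hat\rho_i\,\nabla(W*u)_i\cdot\nabla\mu_i[\hat\rho]\Big).
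\end{align*}
By \eqref{eq:split} and \eqref{eq:dissip}, $\|\nabla W*u\|_\infty\le C\delta\nw u\le C\delta\,\D_U(\hat\rho)^{1/2}$. So for small $\delta$, the last integrand is at least $\frac12\D_U(\hat\rho)$. By Theorem \ref{thm:ineq}, there is $\lambda>0$ with
\[
 E(t)\le E(s)-2\lambda\int_s^tE(t')\dd t'\qquad\text{for }s=0\text{ and a.e.\ }s>0,\text{ and all }t\ge s .
\]
In particular, $E(t)\le E(t')$ for a.e.\ $t'<t$, and so $(1+2\lambda(t-s))E(t)\le E(s)$. Iteration over fine partitions gives
\begin{equation}\label{eq:decay}
 c\,\big(\|u(t)\|_{L^2}^2+\nw{u(t)}^2\big)\le E(t)\le e^{-2\lambda t}E(0).
\end{equation}

Finally, \eqref{eq:v} and \eqref{eq:momentum} imply $|\dot\bb-\bar\cc|\le C\delta\nw u$. So $\bb(t)-\bar\cc t$ converges to some $x_\infty$, with error at most $CE(0)^{1/2}e^{-\lambda t}$. Since $\bar\rho$ is Lipschitz with compact support, the claim follows from \eqref{eq:decay}, \eqref{eq:growth} and \eqref{eq:Hupper}.
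\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim was proved in Section \ref{sec:steady}, and the second is Proposition \ref{prop:exist}. Inequality \eqref{eq:PL} follows from Theorem \ref{thm:ineq} with quadratic $F$ and $U=0$, by translation invariance. For $W=0$, the center of mass is conserved, and \eqref{eq:decay} is the asserted decay.
\end{proof}

\appendix
\section{Examples beyond the threshold}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The first claim was verified in Example \ref{ex}. For the other two, put $\beta=\frac{1+a}{1+\eps}$. Suppose that $\varrho$ is Lipschitz with mass $M_1$, that $\{\varrho>0\}=B_R$, and that $\varrho+\beta K_0*\varrho$ is constant in $B_R$. Then $(\varrho,\varrho)$ is a steady state. If it minimizes $\E$, then the second variation in the direction $(w,-w)$ is non-negative. That is,
\begin{equation}\label{eq:second}
 (1-\eps)\|w\|_{L^2}^2+(a-1)\int w\,K_0*w\dd x\ge0\qquad\text{for all }w\in L^2(B_R)\text{ with }\int w\dd x=0 .
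\end{equation}
We construct such a $\varrho$, centered at the origin, for which \eqref{eq:second} fails. The minimizer from Lemma \ref{lem:min} is then a second steady state.

\emph{The case $\eps a>1$.} Apply Theorem \ref{thm:main} to \eqref{eq:two} with parameters $\eps=a=0$ and kernel $\beta K_0$. By uniqueness, the two components of its steady state agree, and they provide $\varrho$. The function $w=\partial_1\varrho$ satisfies $\beta K_0*w=-w$ in $B_R$. So the left-hand side of \eqref{eq:second} equals $\frac{2(1-\eps a)}{1+a}\|w\|_{L^2}^2<0$.

\emph{The case $\eps>a$.} Here $\vartheta:=\frac{(1-\eps)(1+a)}{(1+\eps)(1-a)}\in(0,1)$, and \eqref{eq:second} is equivalent to
\begin{equation}\label{eq:second2}
 \beta\int w\,K_0*w\dd x\le\vartheta\|w\|_{L^2}^2 .
\end{equation}
For $p,\Lambda>0$, let $k_0(r)=\Lambda(e^{pr^2}-1)/(2p)$ on $[0,2]$, and continue $k_0$ by its second order Taylor polynomial at $r=2$. This kernel is admissible and uniformly convex, and $g(r)=\Lambda e^{pr^2}$ for $r\le2$.

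The associated operators $\Ko_1,\Ko_2$ from Section \ref{sec:nondeg} are compact and symmetric on $L^2((0,1),r^{d-1}\dd r)$, and $\Ko_1$ has a positive kernel. Let $f>0$ be its top eigenfunction, and choose $\Lambda$ such that $\beta\Ko_1f=f$. By Lemma \ref{lem:G}, a suitable multiple of $\int_{\min\{|x|,1\}}^1f\dd s$ is a function $\varrho$ as above, with $R=1$. Moreover, $f$ is non-decreasing, since $r\av g=\partial_r(K_0*\chi_s)$ and $K_0$ is convex.

The Rayleigh quotient of $\beta\Ko_2$ at $f$ equals $(f,\Ko_2f)/(f,\Ko_1f)$. This is the mean of $t$ for the probability measure on $(0,1)^2\times(-1,1)$ with density proportional to
\[
 f(r)f(s)\,(rs)^d\,e^{p(r^2+s^2-2rst)}\,(1-t^2)^{(d-1)/2}.
\]
The marginal density of $r$ is proportional to $f^2r^{d-1}$, which is non-decreasing, and the same holds for $s$. So the event $\min\{r,s\}<\sigma$ has probability at most $2\sigma$, for every $p$. Given $r,s\ge\sigma$, the conditional mean of $t$ tends to $-1$ uniformly as $p\to\infty$. Hence for large $p$, the operator $\beta\Ko_2$ has an eigenvalue $-\vartheta'<-\vartheta$.

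Its eigenfunction $f_2$ is smooth on $[0,1]$, with $f_2(0)=0$. Thus $w=\int\chi_s\dd\big(|B_s|f_2(s)\mathbf 1_{\{s<1\}}\big)$ is a non-zero radial function with a profile of bounded variation. It is supported in $\overline{B_1}$, has zero mass, and satisfies $\Mo w=|B_r|f_2$ on $(0,1)$. By Lemma \ref{lem:modes}(b), $\Mo(\beta K_0*w-\vartheta'w)=0$ on $(0,1)$. So $\beta K_0*w-\vartheta'w$ is constant in $B_1$, and $\beta\int w\,K_0*w=\vartheta'\|w\|_{L^2}^2$. This violates \eqref{eq:second2}.
\end{proof}

\begin{remark}
The sign condition is also necessary for monotone profiles when the two species are not symmetric. Let $n=2$, and let $K=\Xi K_0$ with a constant matrix $\Xi\ge0$ and a uniformly convex admissible $K_0$. Suppose that $(A^{-1}\Xi)_{ij}<0$ for some $i,j$. In a radially non-increasing steady state, both species are present near the origin. There, Lemma \ref{lem:G} gives
\[
 \rho_i'(r)=-r\sum_l(A^{-1}\Xi)_{il}\int\av{g_0}\dd(\Mo\rho_l),\qquad\text{where }g_0(r)=k_0'(r)/r\asymp1 .
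\]
This is positive if $M_j$ is sufficiently large compared to the other mass. For such masses, no steady state is radially non-increasing in both components.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. 2nd ed., Birkh\"auser, 2008.
\bibitem{BMZ} L.~Beck, D.~Matthes, M.~Zizza. Exponential convergence to equilibrium for coupled systems of nonlinear degenerate drift diffusion equations. \emph{SIAM J. Math. Anal.} 55, 2023.
\bibitem{Sorting} M.~Burger, M.~Di Francesco, S.~Fagioli, A.~Stevens. Sorting phenomena in a mathematical model for two mutually attracting/repelling species. \emph{SIAM J. Math. Anal.} 50, 2018.
\bibitem{BDF} M.~Burger, M.~Di Francesco, M.~Franek. Stationary states of quadratic diffusion equations with long-range attraction. \emph{Commun. Math. Sci.} 11, 2013.
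\bibitem{BT} S.~Busenberg, C.~Travis. Epidemic models with spatial spread due to population migration. \emph{J. Math. Biol.} 16, 1983.
\bibitem{CCV} J.~A. Carrillo, D.~Castorina, B.~Volzone. Ground states for diffusion dominated free energies with logarithmic interaction. \emph{SIAM J. Math. Anal.} 47, 2015.
\bibitem{CHVY} J.~A. Carrillo, S.~Hittmeir, B.~Volzone, Y.~Yao. Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics. \emph{Invent. Math.} 218, 2019.
\bibitem{Zoology} J.~A. Carrillo, Y.~Huang, M.~Schmidtchen. Zoology of a nonlocal cross-diffusion model for two species. \emph{SIAM J. Appl. Math.} 78, 2018.
\bibitem{CMV} J.~A. Carrillo, R.~J. McCann, C.~Villani. Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates. \emph{Rev. Mat. Iberoam.} 19, 2003.
\bibitem{DYY} M.~G. Delgadino, X.~Yan, Y.~Yao. Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations. \emph{Comm. Pure Appl. Math.} 75, 2022.
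\bibitem{Deng1} Y.~Deng. Quantitative stability of aggregation-diffusion under local attraction. arXiv:2610.07264.
\bibitem{Deng2} Y.~Deng. Sharp quantitative convergence of compactly supported aggregation-diffusion. arXiv:2610.29000.
\bibitem{DEF} M.~Di Francesco, A.~Esposito, S.~Fagioli. Nonlinear degenerate cross-diffusion systems with nonlocal interaction. \emph{Nonlinear Anal.}, 2018.
\bibitem{FJ} S.~Fagioli, Y.~Jaafra. Multiple patterns formation for an aggregation/diffusion predator-prey system. \emph{Netw. Heterog. Media} 16, 2021.
\bibitem{FH} R.~C. Fetecau, Y.~Huang. Equilibria of biological aggregations with nonlocal repulsive-attractive interactions. \emph{Phys. D} 260, 2013.
\bibitem{GJ} N.~Geltner, A.~J\"ungel. Large-time asymptotics for general cross-diffusion systems and novel convex Sobolev inequalities. arXiv:2609.27477.
\bibitem{Kaib} G.~Kaib. Stationary states of an aggregation equation with degenerate diffusion and bounded attractive potential. \emph{SIAM J. Math. Anal.} 49, 2017.
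\bibitem{LM} P.~Lauren\c{c}ot, B.-V. Matioc. Self-similarity in a thin film Muskat problem. \emph{SIAM J. Math. Anal.} 49, 2017.
\bibitem{MMS} D.~Matthes, R.~J. McCann, G.~Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34, 2009.
\bibitem{MP} D.~Matthes, C.~Parsch. Convergence to equilibrium for cross diffusion systems with nonlocal interaction. arXiv preprint, June 2024.
\bibitem{PC} J.-S. Pang, R.~Chandrasekaran. Linear complementarity problems solvable by a polynomially bounded pivoting algorithm. \emph{Math. Programming Stud.} 25, 1985.
\bibitem{RS} R.~Rossi, G.~Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 2, 2003.
\bibitem{Zinsl} J.~Zinsl. Geodesically convex energies and confinement of solutions for a multi-component system of nonlocal interaction equations. \emph{NoDEA Nonlinear Differential Equations Appl.} 23, 2016.
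\end{thebibliography}

\end{document}
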